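\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{QUANTUM MECHANICAL BLACK HOLES: THE MINIMUM SIZE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Quantum Mechanical Black Hole model gives the electron a size of the order of the Compton wavelength. Within the linearized theory we replace this estimate, and M\o ller's bound $R\ge J/Mc$, by optimal inequalities. A permanently confined body has $R\ge\sqrt2\,J/Mc$ under the null energy condition, and $R\ge\kappa J/Mc$, with $\kappa=1.49\ldots$, under the dominant one. Under the latter condition, the least radius of a source with the electron's mass, spin and Kerr-Newman electromagnetic field lies between $0.735$ and $0.8$ times $\hbar/mc$.
\end{abstract}

\section{The Size of a Quantum Mechanical Black Hole}

It was proposed by Sidharth$^{1,2}$ that the electron is a Quantum Mechanical Black Hole (QMBH). This is a relativistic vortex or rotating shell whose exterior is the Kerr-Newman field, which has the Dirac gyromagnetic ratio$^3$. The naked ring singularity, of radius $a=\hbar/2mc$, is to be hidden in a region of the order of the Compton wavelength $\hbar/mc$, and the spin is computed from the stress tensor in the linearized theory. Discs, bubbles and bags of radius close to $a$ have been studied by Israel, L\'opez, Burinskii and Lynden-Bell$^{4-7}$. We ask how small such an object can be.

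The best general answer known to us is M\o ller's$^{8,9}$. We put $c=1$. A body of energy $E$, angular momentum $J$ and radius $R$ that obeys the dominant energy condition satisfies
\begin{equation}
|J|\le ER. \tag{1}
\end{equation}
Dain$^{10}$ added a charge term in Maxwell theory, again with coefficient one for $J$. The inequalities known in full General Relativity$^{11,12}$ involve $G$ and other measures of size. Particular sources of the Kerr multipoles have also been constructed$^{13,14}$. Now (1) allows $R=a$. However it uses a single instant of time, and ignores the stresses that hold the body together. We shall take these into account exactly.

In the linearized theory the source is a symmetric tensor on Minkowski space with $\partial_\mu T^{\mu\nu}=0$. We use cylindrical coordinates $(r,\phi,z)$ and orthonormal components, and write $T(k,k')=T_{\mu\nu}k^\mu k'^\nu$. The null and weak energy conditions (NEC, WEC) require $T(k,k)\ge0$ for null and for causal $k$ respectively. The dominant condition (DEC) requires $T(k,k')\ge0$ for future causal $k,k'$.

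To include shells and rings, we allow the components to be measures on space, weakly continuous in $t$. A body is \emph{confined to radius $R$ for a time $\tau$} if, throughout an interval of length $\tau\le\infty$, its support lies in a fixed compact subset of $r\le R$. We assume no symmetry and no equation of state. The quantities
$$E=\int T^{00},\qquad J=\int r\,T^{0\phi}$$
are conserved. We suppose that $\bar E=\sup_t\int|T^{00}|$ is finite. Under the WEC, $\bar E=E$. The results are as follows.

\medskip\noindent
{\bf A.} \emph{Under the NEC,}
\begin{equation}
\sqrt2\,|J|\le R\left(E+2\bar E R^2/\tau^2\right). \tag{2}
\end{equation}
\emph{If the body is stationary, then also}
\begin{equation}
E\int r^2T^{00}\ \ge\ \Big(\frac{1+\sqrt2}{2}\Big)^2J^2. \tag{3}
\end{equation}

\noindent
{\bf B.} \emph{Under the DEC,}
\begin{equation}
\kappa\,|J|\le ER\left(1+2R^2/\tau^2\right), \tag{4}
\end{equation}
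\emph{where $\kappa$ is defined by (10) below and $1.490<\kappa<1.493$.}

\medskip\noindent
{\bf C.} \emph{For $\tau=\infty$ the constants in (2), (3) and (4) are optimal. This remains so among smooth, stationary, axisymmetric bodies in a ball of radius $R$, and, for (2) and (3), when the WEC is imposed. The stationary bodies that attain (4) are exactly the superpositions along $z$ of one explicit disc.}

\medskip\noindent
{\bf D.} \emph{A stationary source with the mass, spin and exterior Kerr-Newman electromagnetic field of the electron has radius greater than $1.39a$ under the NEC, and greater than $1.47a$ under the DEC. Such a source obeying the DEC exists in a ball of radius $1.6a$.}

\medskip
The proofs use a weighted form of von Laue's virial identity$^{15}$. Pairing a trial displacement field with an extremal stress distribution is the method Michell$^{16}$ used for frames of least weight.

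\section{Implications of the Null Energy Condition}

By a reflection we may take $J\ge0$. Let $\Phi(r)$ be a $C^2$ function on space with $\Phi(0)=0$, and put
$$s=\Phi'/r,\qquad \sigma=\Phi''=(rs)',\qquad V(t)=\int\Phi\,T^{00}.$$
Using the conservation law twice, we get, in the sense of distributions,
\begin{equation}
\ddot V=\int T^{ij}\partial_i\partial_j\Phi=\int\left(\sigma T^{rr}+sT^{\phi\phi}\right). \tag{5}
\end{equation}
For a constant $\lambda>0$ let $\xi=\lambda r/R$, and define
\begin{equation}
H=T^{00}-\xi T^{0\phi}+sT^{\phi\phi}+\sigma T^{rr},
\quad\text{so that}\quad \int H=E-\frac{\lambda J}{R}+\ddot V. \tag{6}
\end{equation}

We first observe that if $H\ge0$ and $0\le s\le\frac12$ for $r\le R$, then
\begin{equation}
\lambda J\le R\left(E+2\bar ER^2/\tau^2\right). \tag{7}
\end{equation}
Indeed (6) gives $\ddot V\ge\delta$, where $\delta=\lambda J/R-E$. On a subinterval of length $\tau'<\tau$ with midpoint $t_0$, convexity gives
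$$V(t_0+\tau'/2)+V(t_0-\tau'/2)-2V(t_0)\ge\delta\tau'^2/4 .$$
Since $0\le\Phi\le R^2/4$, we have $|V-R^2E/8|\le R^2\bar E/8$. The left side is therefore at most $R^2\bar E/2$. Letting $\tau'\to\tau$ proves (7).

It remains to make $H$ non-negative. Let $s,\sigma>0$, $f=s+\sigma$ and $w^2\le fs$. Consider the four null vectors
$$k_{\eta\eta'}=\partial_t+\eta\sqrt{\sigma/f}\;e_r+\eta'\sqrt{s/f}\;e_\phi,\qquad \eta,\eta'=\pm1 .$$
Expanding, and using the NEC, we find
\begin{equation}
fT^{00}-2wT^{0\phi}+sT^{\phi\phi}+\sigma T^{rr}
=\frac f4\sum_{\eta,\eta'}\Big(1+\frac{\eta' w}{\sqrt{fs}}\Big)T(k_{\eta\eta'},k_{\eta\eta'})\ge0. \tag{8}
\end{equation}
Take $\Phi=r^2/4$, so that $s=\sigma=\frac12$, and put $w=\xi/2$. Then (8) says that $H\ge0$ for $\xi\le\sqrt2$. So (7) holds with $\lambda=\sqrt2$, which is (2).

For (3), take $\Phi=r^2/4+r^4/16L^2$ with $L>0$, and write $\varrho=r^2/L^2$. Then $s=\frac12+\frac14\varrho$ and $f=1+\varrho$, so
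$$fs=\tfrac12+\tfrac34\varrho+\tfrac14\varrho^2\ \ge\ \Big(\tfrac34+\tfrac1{\sqrt2}\Big)\varrho=\gamma^2\varrho,
\qquad\gamma=\tfrac{1+\sqrt2}2 .$$
We may thus put $w=\gamma r/L$ in (8). For a stationary body (5) vanishes, and integration gives
$$E-2\gamma J/L+I/L^2\ge0,\qquad I=\int r^2T^{00}.$$
This holds for every $L>0$. Hence $E,I\ge0$ and $EI\ge\gamma^2J^2$, which is (3).

We now exhibit the cases of equality. Consider a stationary axisymmetric tensor on the plane $z=0$ whose only components are $T^{00},T^{0\phi},T^{\phi\phi},T^{rr}$. We omit the factor $\delta(z)$. The conservation law reduces to
\begin{equation}
\partial_r(rT^{rr})=T^{\phi\phi}. \tag{9}
\end{equation}
Take a membrane $T^{00}=-T^{rr}=-T^{\phi\phi}=\mu>0$ on $r<R$, bounded by the ring
$$T=\mu R\,\delta(r-R)\;v\otimes v,\qquad v=\beta\partial_t+e_\phi .$$
A drum of this kind is known from the theory of vortons$^{17}$. Equation (9) holds, and both parts satisfy the WEC. Further,
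$$E=\pi\mu R^2(1+2\beta^2),\qquad J=2\pi\mu R^3\beta,\qquad I=\pi\mu R^4\big(\tfrac12+2\beta^2\big).$$
Equality holds in (2), with $\tau=\infty$, for $\beta^2=\frac12$. It holds in (3) for $\beta^4=\frac18$.

Finally, convolve $T$ with a smooth, non-negative, spherically symmetric kernel of unit mass and small support. This preserves the conservation law, each energy condition, $E$ and $J$. It changes $R$ and $I$ by arbitrarily small amounts. So the constants are optimal for smooth bodies too.

\section{The structure of the smallest vortex}

The drums above obey the DEC only if $|\beta|\ge1$, and then $|J|\le\frac23ER$. One might expect $\frac32$ to be the optimal constant under the DEC. The true constant is slightly smaller, and is defined by
\begin{equation}
\frac{ds}{d\sigma}=\frac{\sigma(s-\sigma)}{N},\qquad s(\tfrac12)=\tfrac12,\qquad \kappa=1+s(0), \tag{10}
\end{equation}
where
$$y=1+s,\qquad \xi=\sqrt{y^2-\sigma^2},\qquad N=\xi^2+y(s-\sigma).$$

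In the triangle $0\le\sigma\le s\le\frac12$ we have $N\ge1$, so the slope in (10) lies in $[0,\frac1{16}]$. As $\sigma$ decreases from $\frac12$, $s$ therefore decreases while $s-\sigma$ increases. The solution stays in the triangle and reaches $\sigma=0$. Differentiating $\xi^2$, we get
\begin{equation}
\frac{d\xi}{d\sigma}=-\frac{\sigma\xi}{N},\qquad\text{whence}\qquad \frac{d(\xi s)}{d\xi}=\sigma. \tag{11}
\end{equation}
Thus $\xi$ increases from $\sqrt2$ to $\kappa$, and $s,\sigma$ are continuous functions of $\xi$ on $[\sqrt2,\kappa]$.

To estimate $\kappa$, we use $\xi^2\ge2$, $y\le\frac32$ and $s\le\frac12$ in (11). Jensen's inequality with the weight $2\sigma$ gives
$$\kappa^2-2=\int_0^{1/2}\frac{2\sigma\,d\sigma}{1+y(s-\sigma)/\xi^2}
\ge\int_0^{1/2}\frac{2\sigma\,d\sigma}{1+\frac34(\frac12-\sigma)}\ge\frac14\cdot\frac89=\frac29 .$$
In the other direction, $N\ge2$ implies $ds/d\sigma\le\frac1{32}$, so that $s-\sigma\ge\frac{31}{32}(\frac12-\sigma)$. Also $N\le3-\frac32\sigma$. Jensen's inequality with the weight $\sigma(\frac12-\sigma)$ gives
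$$\frac32-\kappa\ge\frac{31}{32}\int_0^{1/2}\frac{\sigma(\frac12-\sigma)}{3-\frac32\sigma}\,d\sigma
\ge\frac{31}{32}\cdot\frac1{48}\cdot\frac8{21}=\frac{31}{4032}.$$
Hence $1.490<\kappa<1.493$.

We can now prove (4). Put $\xi=\kappa r/R$. Take $s=\sigma=\frac12$ for $\xi\le\sqrt2$, and take the solution of (10) for $\sqrt2\le\xi\le\kappa$. Let $\Phi'=rs$ for $r\le R$, and keep $\Phi'$ constant for $r\ge R$. By (11), $\Phi''=\sigma$. Since $\sigma=0$ at $r=R$, the function $\Phi$ is $C^2$.

For $\xi\le\sqrt2$ we already know that $H\ge0$. For $\sqrt2\le\xi<\kappa$, define $\chi$ by $\cosh2\chi=y/\sigma$ and $\sinh2\chi=\xi/\sigma$. Put
$$u=\cosh\chi\,\partial_t+\sinh\chi\,e_\phi,\qquad
e=\sinh\chi\,\partial_t+\cosh\chi\,e_\phi,\qquad l_\pm=\partial_t\pm e_\phi .$$
Then
$$2\sigma T(u,u)=(y+\sigma)T^{00}-2\xi T^{0\phi}+(y-\sigma)T^{\phi\phi},$$
$$T(l_+,l_-)=T^{00}-T^{\phi\phi}=T(u,u)-T(e,e).$$
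Substituting in (6), we obtain
\begin{equation}
H=\frac\sigma2\sum_\pm T(u\pm e_r,u\pm e_r)+\frac{1-s-\sigma}{2}\,T(l_+,l_-). \tag{12}
\end{equation}
At $\xi=\kappa$ we have instead
\begin{equation}
H=\frac\kappa2\,T(l_+,l_+)+\frac{1-s}{2}\,T(l_+,l_-). \tag{13}
\end{equation}
All the vectors here are future null, and $s+\sigma\le1$. So $H\ge0$ under the DEC, and (7) gives (4).

Our next task is to build a disc on which $H$ vanishes. It lies in $z=0$ and has three parts:
\begin{equation}
T=\begin{cases}
\mu_0\,(\partial_t\otimes\partial_t-e_r\otimes e_r-e_\phi\otimes e_\phi), & \xi<\sqrt2,\\[2pt]
\mu(\xi)\,(u\otimes u-e_r\otimes e_r+e\otimes e), & \sqrt2<\xi<\kappa,\\[2pt]
R\,\mu(\kappa)\,\delta(r-R)\;l_+\otimes l_+, & \text{on the rim.}
\end{cases} \tag{14}
\end{equation}
Here $\mu_0>0$ and
$$\xi\,\mu(\xi)=\sqrt2\,\mu_0\exp\Big(-\int_{\sigma(\xi)}^{1/2}\frac yN\,d\sigma\Big).$$
That is, a membrane is surrounded by an annulus under radial tension and hoop pressure, and this by a ring moving at the speed of light.

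In the first two parts no principal stress exceeds the rest energy density in magnitude, and the third part is null dust. So the DEC holds. In the annulus the components are bounded by a multiple of $1/\sigma$. This is integrable, because $d\xi/\sigma=-\xi\,d\sigma/N$.

By (11), $d(\xi\mu)/d\xi=-\mu y/\sigma$. This is (9) in the annulus, where $T^{\phi\phi}=\mu\cosh2\chi$. The stress $T^{rr}$ is continuous at $\xi=\sqrt2$, and its jump at the rim is balanced by the ring. So $T$ is conserved. Lastly, (6), (12) and (13) show that $H=0$ on each part. Hence $\kappa J=ER$. Smoothing as before shows that $\kappa$ is optimal for smooth bodies.

Conversely, suppose a stationary body obeys the DEC and has $\kappa J=ER>0$. Then $H=0$ by (6). All components are dominated by the measure $T^{00}$, so we may argue at almost every point with their densities. A null vector $k$ with $T(k,k)=0$ minimizes $T$ on the null cone, and is therefore an eigenvector of $T^\mu{}_\nu$. Two independent null eigenvectors are not orthogonal, so they have the same eigenvalue. There are three cases.

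(i) For $\xi<\sqrt2$ the four weights in (8) are positive, and the four vectors span the $(t,r,\phi)$ space. So $T$ has the first form in (14), apart from a component $T^{zz}$.

(ii) For $\sqrt2\le\xi<\kappa$, (12) shows that $u\pm e_r$ are eigenvectors. So $T$ is $\mu(u\otimes u-e_r\otimes e_r)$ plus a block on the span of $e$ and $e_z$. By the DEC the eigenvalues of this block lie in $[-\mu,\mu]$. If $\xi>\sqrt2$, then $s+\sigma<1$, and (12) also forces $T(e,e)=\mu$. Then $e$ is an eigenvector, and $T$ has the second form, apart from $T^{zz}$.

(iii) For $\xi=\kappa$, (13) makes $l_+$ an eigenvector with eigenvalue zero. For every timelike $v$, the causal vector $T^\mu{}_\nu v^\nu$ is then orthogonal to $l_+$, and hence parallel to it. So $T$ is a multiple of $l_+\otimes l_+$.

In all cases $T^{r\phi}=T^{rz}=0$, so (9) holds. It shows that $T^{rr}$ has no mass on the cylinder $\xi=\sqrt2$. By (ii), $T$ then has none either. The $z$ equation now reads $\partial_zT^{zz}=0$, and compact support gives $T^{zz}=0$. For $\xi<\sqrt2$, conservation of momentum makes the membrane tension independent of $r$ and $\phi$. Equation (9) then determines the annulus and the rim from this tension. Thus $T$ is (14) multiplied by a positive measure in $z$. Every such product with compact support attains equality. This completes A, B and C.

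\section{The Kerr-Newman Electron}

A charged body is not confined, because its field extends to infinity. In flat space and Gaussian units the Kerr-Newman field is$^7$
\begin{equation}
{\bf E}+i{\bf B}=-\nabla\frac q\zeta,\qquad \zeta^2=r^2+(z-ia)^2 . \tag{15}
\end{equation}
For the electron $ma=\hbar/2$ and $q^2=2\alpha\,ma$, with $\alpha<1/137$. The fields have no $\phi$ components, and their stress tensor satisfies
\begin{equation}
T^{00}=T^{\phi\phi}=\frac{q^2(r^2+z^2+a^2)}{8\pi|\zeta|^6},\qquad
T^{0\phi}=\frac{q^2ar}{4\pi|\zeta|^6}. \tag{16}
\end{equation}
By a \emph{source} in D we mean a stationary conserved $T$, of total energy $m$ and total angular momentum $ma$, which equals the stress tensor of (15) outside a compact core. Let the core lie in $r\le R_c$.

We first prove the lower bounds. Choose $R>\max(R_c,1.39a)$. For $r\le R$ take $\Phi$ as in the proof of (2), with $\lambda=\sqrt2$, or as in that of (4), with $\lambda=\kappa$. Keep $\Phi'$ constant for $r\ge R$.

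The second derivatives of $\Phi$ can jump only at $r=R$, where $T$ is smooth. Moreover $\nabla\Phi$ is bounded and $T=O(|{\bf x}|^{-4})$. Integration by parts therefore gives $\int T^{ij}\partial_i\partial_j\Phi=0$. For $r>R$ the integrand is $\Phi'T^{\phi\phi}/r\ge0$, and the energy density there is positive. Hence
\begin{equation}
0\le\int_{r\le R}H\le m-\frac\lambda R\,(ma-J_{out}), \tag{17}
\end{equation}
where $J_{out}$ is the angular momentum in $r>R$. Put $b^2=R^2-a^2$. Since $|\zeta|^2\ge r^2+z^2-a^2$, (16) gives
$$J_{out}\le\frac{q^2a}{2}\int_R^\infty\frac{3\pi}{8}\frac{r^3\,dr}{(r^2-a^2)^{5/2}}
=ma\,\frac{3\pi\alpha}{8}\Big(\frac ab+\frac{a^3}{3b^3}\Big).$$
As $b>0.965a$, this is less than $ma/80$. So (17) gives $R\ge\frac{79}{80}\lambda a$. This exceeds $1.396a$ under the NEC and $1.471a$ under the DEC. Since $R$ was any number above $\max(R_c,1.39a)$, the lower bounds in D follow.

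In particular a stationary QMBH vortex of radius $a$ must violate even the NEC. So must every stationary filling of the L\'opez bubble$^{5,6}$, whose equatorial radius is $a\sqrt{1+\alpha^2}$.

We now construct a source. Let $S$ be the sphere $|{\bf x}|=R$, with $a<R\le2a$ and unit normal $n$, and put $\epsilon=a/R$. Outside $S$ the potential in (15) is
$$q\sum_{l\ge0}(ia)^lP_l(\cos\theta)\,|{\bf x}|^{-l-1}.$$
The even terms are electric and the odd terms magnetic. Inside $S$ we take the potential
$$q\sum_{l\ge0}c_l(ia)^lP_l(\cos\theta)\frac{|{\bf x}|^l}{R^{2l+1}},\qquad
c_l=\begin{cases}1,& l\text{ even},\\ -(l+1)/l,& l\text{ odd}.\end{cases}$$
The tangential part of ${\bf E}$ and the normal part of ${\bf B}$ are continuous. So Maxwell's equations hold, with an electric charge and an azimuthal current on $S$.

Let $U$ be the total field energy, and let $T_\pm$ be the field stress tensors on the two sides of $S$. Orthogonality of the $P_l$ gives
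\begin{align}
U&=\frac{q^2}{2R}\sum_l\frac{l+1+c_l^2l}{2l+1}\,\epsilon^{2l}
\le\alpha m\epsilon\,\frac{1+2\epsilon^2}{1-\epsilon^4}, \tag{18}\\
R\oint_S(T_+^{00}+T_-^{00})&=\frac{q^2}{2R}\sum_l(l+1+c_l^2l)\,\epsilon^{2l}
\le\frac{3\alpha m\epsilon}{(1-\epsilon^2)^2}. \tag{19}
\end{align}
In (18) the coefficient is $1$ for even $l$ and at most $2$ for odd $l$. In (19) we used $c_l^2l\le2(l+1)$. The angular momentum $J_f$ of the field satisfies $|J_f|\le2aU$. Outside $S$ this follows from (16), and inside from $|T^{0\phi}|\le T^{00}$.

The field stress tensor is conserved except for the Lorentz force on $S$,
$$F^i=-(T_+^{ij}-T_-^{ij})n_j,\qquad |F|\le T^{00}_++T^{00}_- .$$
This force is smooth and axisymmetric, with $F_\phi=0$, with $F_r$ even in $z$ and with $F_z$ odd. We balance it by two material stresses. The first is the hoop stress $T^{\phi\phi}=-rF_r\,\delta_S$, whose divergence is $F_re_r\delta_S$. The second is $T^{zz}=-F_z/n_z$, taken constant along each vertical chord of the ball. By the symmetry it has the same value at both ends of the chord, and it is bounded. Its divergence is $F_ze_z\delta_S$.

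We give each of these stresses an energy density equal to its magnitude, and no momentum. The DEC then holds for both. Their total energy is
$$W=\oint_S\big(r|F_r|+|z||F_z|\big)\le R\oint_S|F| ,$$
which is bounded by (19). Together with the field they form a conserved tensor.

To this we add a smoothed disc (14), of original radius $R'<R$, lying inside $S$ and carrying the remaining angular momentum $ma-J_f$. The total energy is then at most
\begin{equation}
\frac{\kappa a}{R'}\,(m+2U)+U+W. \tag{20}
\end{equation}
Take $R=1.6a$ and $R'=1.599a$. By (18) and (19), $U<0.0096m$ and $W<0.037m$. Also $\kappa a/R'<0.9338$. So (20) is less than $0.999m$. We supply the balance of $m$ as dust at rest on $S$.

The result is a source in which matter and field separately obey the DEC. The field is bounded, and the only singular part of the matter is a surface layer on $S$. This proves D. The least radius $R_*$ under the DEC thus satisfies
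\begin{equation}
0.735\,\frac{\hbar}{mc}<R_*\le0.8\,\frac{\hbar}{mc}. \tag{21}
\end{equation}

\section{Other issues}

1. As $\alpha\to0$, the ratios $J_{out}/ma$, $U/m$ and $W/m$ tend to zero. Then (17) and (20) show that $R_*/a\to\kappa$. So the gap in (21) comes only from the charge.

\medskip\noindent
2. At a single instant (1) cannot be improved. Null dust launched tangentially from a circle attains it, but then flies apart. For a body obeying the WEC with $R=|J|/E$, (2) gives $\tau\le R\sqrt{2/(\sqrt2-1)}<2.2R$. An uncharged vortex of spin $\hbar/2$ can therefore stay within the Kerr ring for less than $1.1\,\hbar/mc^2$, about the unit of time that appears in ref.~1. We do not claim that the coefficient of $R^2/\tau^2$ is optimal.

\medskip\noindent
3. The proofs of (2), (3) and (4) use only vectors in the $(t,r,\phi)$ space. These bounds therefore hold, with the same constants, for rotation in one plane in any number of space dimensions from two upwards. They apply to every flat space model of a rotating disc, such as the elastic ones of ref.~18.

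\medskip\noindent
4. All the results belong to the linearized theory, in which ref.~1 computes the spin. For the electron its expansion parameter $Gm/ac^2$ is below $10^{-44}$. We prove no theorem about the full Einstein equations. The lower bounds in D cover every stationary source of the linearized Kerr-Newman field. The source we construct has the right electromagnetic field, mass and spin, but we have not matched its higher gravitational multipoles or shown it to be stable.

\medskip\noindent
5. Quantum fields can violate the energy conditions. The bounds thus show where a classical picture of the QMBH must fail: a stationary core of radius $0.695\,\hbar/mc$ or less requires a violation of the NEC. They say nothing about the cosmological and mass spectrum proposals of ref.~1.

\section*{References}
\begin{enumerate}
\item B.G. Sidharth, Quantum Mechanical Black Holes: Issues and Ramifications, arXiv:quant-ph/9803048.
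\item B.G. Sidharth, Ind. J. Pure Appl. Phys. 35 (1997) 456; arXiv:quant-ph/9808020.
\item B. Carter, Phys. Rev. 174 (1968) 1559.
\item W. Israel, Phys. Rev. D 2 (1970) 641.
\item C.A. L\'opez, Phys. Rev. D 30 (1984) 313.
\item A. Burinskii, Kerr-Newman electron as spinning soliton, arXiv:1410.2888.
\item D. Lynden-Bell, Electromagnetic Magic: The Relativistically Rotating Disk, arXiv:gr-qc/0410109.
\item C. M\o ller, Commun. Dublin Inst. Adv. Stud. A 5 (1949).
\item D. Giulini, Energy-Momentum Tensors and Motion in Special Relativity, arXiv:1502.03930.
\item S. Dain, Bekenstein bounds and inequalities between size, charge, angular momentum and energy for bodies, arXiv:1506.04159.
\item S. Dain, Phys. Rev. Lett. 112 (2014) 041101.
\item P. Anglada, M.E. Gabach-Clement and O.E. Ortiz, Size, angular momentum and mass for objects, arXiv:1612.08658.
\item B. Bonga and H. Yang, Mimicking Kerr's multipole moments, arXiv:2106.08342.
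\item A Multipole-Based Framework for Kerr Black Hole Mimickers: From General Construction to a Specific Case of Study, arXiv:2502.17032.
\item M. von Laue, Ann. Phys. (Leipzig) 35 (1911) 524.
\item A.G.M. Michell, Phil. Mag. 8 (1904) 589.
\item B. Carter, R. Brandenberger and A.-C. Davis, Thermal Stabilisation of Superconducting Sigma Strings and their Drum Vortons, arXiv:hep-ph/0201155.
\item P. Mour\~ao, J. Nat\'ario and R. Vicente, Relativistic elastic membranes: rotating disks and Dyson spheres, arXiv:2409.10602.
\end{enumerate}

\end{document}
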